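\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{add}[thm]{Addendum}
\newtheorem*{thma}{Theorem~A}
\newtheorem*{thmb}{Theorem~B}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\CPb}{\overline{\mathbb{CP}}{}^{2}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\operatorname{Mod}}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\x}{\times}
\newcommand{\step}[1]{\smallskip\noindent\underline{#1}:}

\begin{document}

\title{The geography of $4$--manifolds symplectic for both orientations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, in a sector of the geography plane, the intersection forms of the closed $4$--manifolds with trivial first homology that are symplectic for both orientations. Once the rank exceeds $(9/2+\varepsilon)|\sigma|$ by a constant, the only obstructions are the parities of $b_2^\pm$ and Rokhlin's theorem. In particular, every even integer is the signature of such a manifold, and the homological version of Kotschick's vanishing conjecture fails for all these forms. The examples are assembled from commutator relations in spin mapping class groups and from a fibration with one double fiber.
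\end{abstract}

\maketitle

\section{Introduction}

Symplectic $4$--manifolds are plentiful, yet little is known about the topology of those that are symplectic for both orientations. Following \cite{BG}, we call them \emph{amphisymplectic}. Our main theorem solves the geography problem for amphisymplectic $4$--manifolds with trivial first homology, in a sector around the signature zero axis.

\begin{thma}
For every $\varepsilon>0$ there is a constant $C$ with the following property. Let $Q$ be a unimodular symmetric bilinear form over $\Z$ with
\[ \operatorname{rank} Q\ \geq\ (9/2+\varepsilon)\,|\sigma(Q)|+C . \]
Then $Q$ is the intersection form of a closed amphisymplectic $4$--manifold with $H_1=0$ if and only if $b^+(Q)$ and $b^-(Q)$ are odd and, in case $Q$ is even, $\sigma(Q)\equiv 0 \pmod{16}$. Each such $Q$ is realized by infinitely many pairwise non-diffeomorphic amphisymplectic $4$--manifolds with $H_1=0$.
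\end{thma}

The two conditions are necessary, because each orientation carries an almost complex structure and because of Rokhlin's theorem. Some linear bound on the signature is necessary as well; see Remark~\ref{rk:range}. The theorem gives amphisymplectic manifolds with the integral cohomology ring of $m\CP\,\#\,n\CPb$ for all odd $m,n$ in the sector, and it shows that the signatures of amphisymplectic $4$--manifolds are exactly the even integers. By contrast, a $4$--manifold that is complex for both orientations has signature zero \cite{Ko97}.

The problem goes back to a conjecture of Kotschick \cite{Ko97,Dr}, stated as Conjecture~1.8 in \cite{KNY}: a simply connected closed $4$--manifold with $b_2^\pm>1$ should have vanishing Seiberg--Witten invariants for at least one orientation. Yasui asked whether such a manifold can be amphisymplectic \cite[Question~1.8]{Ya}. He proved that it cannot if $b_2^\pm\equiv 3 \pmod 4$ and it has a handle decomposition without $1$--handles; see also \cite{KNY}. Theorem~A answers the homological version of this question throughout the sector. There, no obstruction beyond the two classical ones can come from the cohomology ring, and by Taubes' theorem \cite{Ta94} the conjecture becomes false when $\pi_1=1$ is weakened to $H_1=0$. We do not settle the conjecture itself: our constructions control the first homology, and not the fundamental group.

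The standard amphisymplectic manifolds are surface bundles, quotients of the bidisk, and the sums of flat bundles built by Bande and Kotschick \cite{BK}. The bundles can have nonzero signature, but it is divisible by four \cite{Me}, and their first homology is large. The homology $\#_{2k-1}(S^2\x S^2)$'s of Fintushel, Park and Stern \cite{FPS} are also amphisymplectic, as the proof of Proposition~\ref{prop:K} shows. We know of no earlier example with $H_1=0$ and nonzero signature. We obtain ours by summing the manifolds of \cite{FPS} with certain fibrations along horizontal surfaces, and the following result supplies the main fibrations.

\begin{thmb}
\emph{(a)} For every $s<2/9$ there is a spin surface bundle $E$ over a surface, with a section of self-intersection zero, such that $\sigma(E)>s\,\eu(E)>0$ whenever $s>0$.

\emph{(b)} There is an amphisymplectic $4$--manifold with $\sigma\equiv2\pmod4$ that fibers over a surface with fibers of genus three, one of which has multiplicity two.
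\end{thmb}

The number $2/9$ comes from the Kodaira fibrations of Catanese and Rollenske \cite{CR}. The point of (a) is that a spin structure and a square zero section can be gained with an arbitrarily small loss in the ratio $\sigma/\eu$.

\section{Preliminary results}

We first fix notation and check that some familiar symplectic constructions can be carried out for the two orientations at once.

\smallskip
\noindent\textit{\underline{Conventions}:} Manifolds are smooth, connected and oriented, and homology is integral unless indicated. The surface of genus $g$ with $b$ boundary components is $\Sigma_g^b$, and $\M(\Sigma_g^b)$ is its mapping class group relative to the boundary. This group is perfect for $g\geq3$ \cite{Kor}. The right-handed Dehn twist along $c$ is $t_c$. An \emph{amphisymplectic structure} on a closed $4$--manifold is a pair of symplectic forms $\omega_+,\omega_-$ inducing the given and the opposite orientation. A connected embedded surface is \emph{bisymplectic} if both forms restrict to area forms on it. A \emph{dual} of a surface is a closed surface meeting it transversally in one point. We often use that $\eu+\sigma\equiv0\pmod4$ for closed almost complex $4$--manifolds.

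\subsection{Surface bundles and commutator relations}\

For $g\geq2$, a relation
\begin{equation}\label{eq:rel}
[A_1,B_1]\cdots[A_h,B_h]=t_\delta^{\,m}\quad\text{in }\M(\Sigma_g^1),
\end{equation}
where $\delta$ is the boundary curve, prescribes a $\Sigma_g$--bundle over $\Sigma_h$ with a section of self-intersection $-m$. Every bundle with a section arises this way. For $h\geq1$, the Milnor--Wood inequality gives $|m|\leq 2h-2$; see \cite{BKM}.

By Meyer \cite{Me}, the signature of the bundle is, up to a universal sign, the signature of the cup product form on $H^1(\Sigma_h;V)$, where $V$ is the local system $H^1(\Sigma_g;\R)$. So it is additive under orthogonal splittings of $V$, and a summand of rank $r$ contributes at most $2hr$ in absolute value. A neighborhood of an irreducible nodal fiber has signature zero. Hence the signature of a Lefschetz fibration with nonseparating vanishing cycles also depends only on the action of the monodromy on homology.

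Spin structures on $\Sigma_g$ correspond to quadratic refinements $q$ of the intersection form on $H_1(\Sigma_g;\Z_2)$. Let $G_q\subset\M(\Sigma_g^1)$ be the stabilizer of $q$. It contains $t_c$ for every nonseparating curve with $q(c)=1$. All these twists are conjugate in $G_q$, by Witt's theorem and the change of coordinates principle.

We call \eqref{eq:rel} a \emph{spin relation of type $(g,h)$} if $m=0$ and all $A_i,B_i$ lie in one $G_q$. Its \emph{signature} is that of the corresponding bundle. This bundle is spin (compare \cite[Proposition~4]{BH}). Indeed, its structure group consists of diffeomorphisms that fix a disk pointwise and preserve the spin structure. Each of them has a unique lift to the spin bundle that is the identity over the disk, so the vertical tangent bundle is spin.

\subsection{Amphisymplectic structures and fiber sums}\

\begin{lemma}\label{lem:thurston}
Let $f\colon\widetilde X\to\widetilde B$ be a bundle over a closed surface with closed fibers of genus at least two. Let a finite group act freely on $\widetilde X$, preserving the fibration and the orientations of base and fiber, and let $X$ be the quotient. If $S\subset X$ is a closed connected surface whose preimage is transverse to the fibers, then $X$ has an amphisymplectic structure for which $S$ is bisymplectic.
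\end{lemma}

\begin{proof}
By Thurston \cite{Th}, there is a closed $2$--form $\eta$ on $\widetilde X$ that is positive on the fibers. Average it, and let $\beta$ be an invariant area form on $\widetilde B$. The forms $\omega_\pm=\pm\eta+t f^*\beta$ descend to $X$, and $\omega_\pm^2=\pm2t\,\eta\wedge f^*\beta+\eta^2$. For large $t$ they are symplectic, induce opposite orientations, and are nondegenerate on $S$.
\end{proof}

\begin{lemma}\label{lem:sum}
For $i=1,2$, let $F_i$ be a bisymplectic surface of genus $g\geq1$ and self-intersection zero in an amphisymplectic manifold $X_i$, and suppose that $F_2$ has a dual. Then there is an amphisymplectic fiber sum $X$ of $X_1$ and $X_2$ along $F=F_1\cong F_2$, with
\[ \eu(X)=\eu(X_1)+\eu(X_2)+4(g-1),\qquad \sigma(X)=\sigma(X_1)+\sigma(X_2), \]
\[ H_1(X)=\operatorname{coker}\big(H_1(F)\to H_1(X_1)\oplus H_1(X_2)\big). \]
Bisymplectic surfaces disjoint from the $F_i$ remain bisymplectic. If $X_1$ and $X_2$ are spin, then $X$ can be chosen spin.
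\end{lemma}

\begin{proof}
After changing the sign of $\omega_-$ on $X_i$ if needed, both forms orient $F_i$ in the same way. Rescale the two forms on $X_2$ so that $F_1$ and $F_2$ have equal $\omega_+$--areas and equal $\omega_-$--areas. Choose an orientation-preserving diffeomorphism $F_1\to F_2$, covered by an isomorphism of normal bundles that reverses the normal orientations defined by $\omega_+$. Passing from $\omega_+$ to $\omega_-$ flips both normal orientations, so this isomorphism also reverses those defined by $\omega_-$. Gompf's theorem \cite[Theorem~1.4]{Go} therefore applies twice to one and the same smooth gluing, and it changes the forms only near the $F_i$. In the spin case, the normal isomorphism can be chosen to match the spin structures \cite[Proposition~1.2]{Go}.

The formulas for $\eu$ and $\sigma$ are standard. The punctured dual shows that the meridian of $F_2$ is null-homologous in $X_2\setminus F_2$. Hence both meridians vanish in $H_1(X)$, and Mayer--Vietoris gives the last formula.
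\end{proof}

\subsection{Surgeries on products of surfaces}\

The manifolds in the next proposition are essentially those of Fintushel, Park and Stern \cite{FPS}. We review the construction in order to keep track of the second symplectic form and of the surfaces we need.

\begin{proposition}\label{prop:K}
\emph{(a)} For each $k\geq3$ there is a spin amphisymplectic manifold $K_k$ with $H_1=0$, $\eu=4(k-1)$ and $\sigma=0$. It contains disjoint bisymplectic surfaces $B$ and $T$ of self-intersection zero and of genus $k$ and $1$. Both have duals, and the dual $T^*$ of $T$ is a torus of self-intersection zero disjoint from $B$.

\emph{(b)} There is a spin amphisymplectic manifold $K'$ with $\eu=4$ and $\sigma=0$. It contains a bisymplectic torus $T'$ of self-intersection zero that has a dual, and $H_1(T')\to H_1(K')$ is onto.
\end{proposition}

\begin{proof}
Let $k\geq2$, and give $\Sigma_2\x\Sigma_k$ the forms $\omega_\pm=\omega_1\pm\omega_2$, where the $\omega_i$ are area forms on the factors. Take disjoint one-holed tori $P_1,P_2\subset\Sigma_2$ and $R_1,\dots,R_k\subset\Sigma_k$. Let $a_i,b_i\subset P_i$ and $x_j,y_j\subset R_j$ be pairs of curves meeting once. Primes denote disjoint parallel copies.

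A product of two curves is a torus that is Lagrangian for both forms, and so are its product push-offs. The two Lagrangian framings thus agree. If $\mu$ is the meridian and $\lambda$ is the push-off of one of the two curves, then the surgery with slope $\mu+\lambda$ is a Luttinger surgery for both forms \cite{Lu,ADK}. It yields an amphisymplectic manifold with the same $\eu$ and $\sigma$.

We use two patterns of surgeries inside $P_i\x R_j$:
\[
\begin{array}{c|c|c|c}
 &\text{tori}&\text{curves }\lambda&\text{duals}\\ \hline
\text{I}& a_i\x x_j,\ \ b_i\x x_j' & a_i,\ \ b_i & b_i'\x y_j,\ \ a_i'\x y_j\\
\text{II}& a_i\x x_j,\ \ a_i'\x y_j & x_j,\ \ y_j & b_i\x y_j',\ \ b_i\x x_j'
\end{array}
\]
In each row the two tori are disjoint, and each dual misses the other torus. Apply pattern I in $P_1\x R_1$ and $P_2\x R_2$. Apply pattern II in $P_2\x R_1$ and in $P_1\x R_j$ for all $j\geq2$. Call the result $K_k$.

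The duals make all meridians null-homologous in the complement of the link of tori, so this complement has the first homology of $\Sigma_2\x\Sigma_k$. The curves $\lambda$ form a basis of that group. Thus $H_1(K_k)=0$.

A spin structure on a boundary $3$--torus differs from the translation invariant one by a class $u\in H^1(T^3;\Z_2)$. It extends over the filling with slope $v$ exactly when $u(v)=1$. Every spin structure on $\Sigma_2\x\Sigma_k$ has $u(\mu)=1$ on each boundary torus. Since the curves $\lambda$ are independent mod $2$, we can choose one with $u(\lambda)=0$ on each of them. This spin structure extends over $K_k$.

For (a), let $B=\{p\}\x\Sigma_k$ with $p\notin P_1\cup P_2$. A surface $\Sigma_2\x\{p'\}$ with $p'\notin\bigcup R_j$ is dual to it. The piece $P_2\x R_3$ has not been used, and we let $T=a_2\x x_3$ and $T^*=b_2\x y_3$. As $T$ is homologically essential, some closed $2$--form restricts to an area form on it. Adding a small multiple of this form to $\omega_+$ and to $\omega_-$ makes $T$ bisymplectic \cite[Lemma~1.6]{Go}, and $B$ stays bisymplectic.

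For (b), take $k=2$ and omit the surgery on $T'=a_1'\x y_2$. The resulting manifold $K'$ is spin by the same argument, and $H_1(K')$ is generated by $y_2$. The torus $T'$ has a dual, so we can perturb the forms as before.
\end{proof}

\section{Fibrations with nonzero signature}

This section proves Theorem~B in the more precise form needed later. We treat the spin bundles first, and then the fibration with a double fiber.

\subsection{Spin bundles}\

The first step is to cancel the self-intersection of a section using few commutators. The following estimate is a variant of one in \cite{BKM}.

\begin{lemma}\label{lem:scl}
Let $\delta$ be a boundary curve of $\Sigma_3^2$. As $|N|\to\infty$, the element $t_\delta^N$ is a product of at most $|N|/2+o(|N|)$ commutators in $\M(\Sigma_3^2)$.
\end{lemma}

\begin{proof}
Write $\Sigma_3^2$ as a four-holed sphere with boundary $\delta,a,b,c$, glued along $a,b,c$ to a four-holed torus. In the lantern relation $t_\delta t_at_bt_c=t_xt_yt_z$, the six curves other than $\delta$ are then nonseparating. A homogeneous quasimorphism $\varphi$, of defect $D$, takes a common value $\tau$ on their twists. The factors on the left of
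\[ t_\delta\, t_at_bt_c\,t_z^{-1}=t_xt_y \]
commute with each other. Therefore $|\varphi(t_\delta)|=|\varphi(t_xt_y)-2\tau|\leq D$. The group is perfect, so Bavard's duality theorem \cite{Ba}, $\operatorname{scl}=\sup_\varphi|\varphi|/2D(\varphi)$, gives $\operatorname{scl}(t_\delta)\leq1/2$.
\end{proof}

\begin{thm}\label{thm:big}
Let $E_0$ be a surface bundle with a section, whose base and fiber have genus at least two, and suppose that $s_0=\sigma(E_0)/\eu(E_0)>0$. For every $0<s<s_0$ there is a spin relation of some type $(g,h)$ with signature
\[ \sigma>4s\,(g+1)(h+2g-1). \]
In particular, such a relation exists for every $0<s<2/9$.
\end{thm}

The corresponding bundle has Euler characteristic $4(g-1)(h-1)$, so this contains Theorem~B(a).

\begin{proof}
We will enlarge the fiber until three extra handles are negligible, and then use those handles to absorb the boundary twists.

\step{Enlarging the fiber} Let $h_0$ be the base genus. The section splits $\pi_1(E_0)$ as a semidirect product. Replacing the fiber group by a characteristic subgroup of finite index gives a finite cover $E_1$ of $E_0$. It is a bundle over the same base, it has a section, and its fiber genus $g_1$ is as large as we wish. Moreover
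\[ \sigma(E_1)=4s_0(g_1-1)(h_0-1). \]
Let $-m$ be the self-intersection of the section, so that $|m|\leq2h_0-2$. Pulling $E_1$ back to a connected $n$--fold cover of the base gives a relation
\begin{equation}\label{eq:left}
\prod_i[A_i,B_i]=t_\delta^{\,nm}\quad\text{in }\M(\Sigma_{g_1}^1)
\end{equation}
with $n(h_0-1)+1$ commutators and signature $n\sigma(E_1)$.

\step{Absorbing the boundary twists} Attach $\Sigma_3^2$ to $\Sigma_{g_1}^1$ along $\delta$ to get $\Sigma_g^1$, where $g=g_1+3$. By Lemma~\ref{lem:scl}, there is a relation
\begin{equation}\label{eq:right}
\prod_i[A_i',B_i']=t_\delta^{-nm}\quad\text{in }\M(\Sigma_3^2)
\end{equation}
with at most $n(h_0-1)+o(n)$ commutators. Pad \eqref{eq:left} and \eqref{eq:right} with trivial commutators to a common length $h_n=n(h_0-1)+o(n)$. Mapping classes with disjoint supports commute, so the two lists of commutators can be merged term by term, a device also used in \cite{BKo}. We get
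\begin{equation}\label{eq:merged}
\prod_{i=1}^{h_n}[A_iA_i',\,B_iB_i']=1\quad\text{in }\M(\Sigma_g^1).
\end{equation}
The local system of \eqref{eq:merged} is the orthogonal sum of that of the padded relation \eqref{eq:left} and one of rank $6$. Its signature $\sigma_n$ thus satisfies
\[ \sigma_n\geq 4s_0(g_1-1)\,n(h_0-1)-12h_n . \]

\step{Making the monodromy spin} View \eqref{eq:merged} as a homomorphism $\pi_1(\Sigma_{h_n})\to\M(\Sigma_g^1)$. Restrict it to a subgroup of finite index $N$ that acts trivially on $H_1(\Sigma_g;\Z_2)$. Here $N$ can be arbitrarily large. The result is a spin relation of type $(g,h)$, with $h-1=N(h_n-1)$ and signature $\sigma=N\sigma_n$. As $N\to\infty$,
\[ \frac{\sigma}{4(g+1)(h+2g-1)}\ \longrightarrow\ \frac{\sigma_n}{4(g_1+4)(h_n-1)} . \]
As $n\to\infty$, the lower limit of the right side is at least $\big(s_0(g_1-1)-3\big)/(g_1+4)$. This exceeds $s$ when $g_1$ is large, which proves the first claim.

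\step{The input} Catanese and Rollenske construct Kodaira fibrations with $c_1^2/c_2=8/3$, that is, with $\sigma/\eu=2/9$ \cite[Theorem~A]{CR}. They are branched covers of a product of curves, and the ramification curve is unramified over the base. Pulling the fibration back to a component of this curve preserves $\sigma/\eu$ and produces a section.
\end{proof}

We also need a spin relation with the smallest possible nonzero signature. Spin bundles of signature $16$ are known to exist from the stable cohomology of spin moduli spaces \cite{RW}; see also \cite{Lo}. We give a short derivation by subtracting Lefschetz fibrations, in the manner of \cite{EKKOS}.

\begin{proposition}\label{prop:16}
There is a spin relation with signature $-16$.
\end{proposition}

\begin{proof}
Baykur and Hamada \cite[Theorem~6 and its proof]{BH} give a quadratic form $q$ on $H_1(\Sigma_5;\Z_2)$ and a relation
\[ t_{c_1}t_{c_2}t_{c_3}t_{c_4}[A,B]=1\quad\text{in }G_q\subset\M(\Sigma_5^1), \]
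with the $c_i$ nonseparating and $q(c_i)=1$, whose Lefschetz fibration has signature zero. The sixth power of this relation prescribes a fibration $Y_0$ with $24$ nodes and signature zero.

Take curves $a,b$ that meet once and have $q(a)=q(b)=1$. If $d$ bounds a regular neighborhood of $a\cup b$, then $(t_at_b)^{12}=t_d^2$. Johnson proved that for genus at least three, separating twists have order at most two in the abelianization of the Torelli group $\mathcal I\subset\M(\Sigma_g^1)$ \cite{Jo}. Hence
\[ (t_at_b)^{12}\prod_i[U_i,V_i]=1\quad\text{for some }U_i,V_i\in\mathcal I\subset G_q . \]
This prescribes a fibration $Y_1$ with $24$ nodes. Its monodromy acts on homology as that of the elliptic $K3$ surface, up to a trivial summand and trivial commutators. So $\sigma(Y_1)=-16$.

Remove neighborhoods of the singular fibers from $Y_0$ and $Y_1$, and reverse the orientation of the base of $Y_0$. All $48$ twists are conjugate in $G_q$, so we can glue the boundary components in pairs by elements of $G_q$. The result is a bundle over a closed surface with monodromy in $G_q$. By Novikov additivity its signature is $-16$.
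\end{proof}

\subsection{A fibration with a double fiber}\

The next theorem contains Theorem~B(b).

\begin{thm}\label{thm:double}
There is an amphisymplectic manifold $W$ with $\sigma(W)\equiv2\pmod4$ that fibers over a surface with fibers of genus three, one of which is double. It contains a bisymplectic surface $S$ of self-intersection zero and genus at least three such that $H_1(S)\to H_1(W)$ is onto.
\end{thm}

\begin{proof}
The double fiber rules out a section, so $S$ will be a $4$--section.

\step{The relation} Let $\iota$ be the deck involution of an unbranched double cover $F=\Sigma_3\to\Sigma_2$. Choose disjoint orientation-preserving embeddings $d_1,\dots,d_4\colon D^2\to F$ with $\iota d_1=d_2$ and $\iota d_3=d_4$. Let $\mathcal D$ be the group of orientation-preserving diffeomorphisms of $F$ that permute the four maps $d_i$, and put $G=\pi_0(\mathcal D)$. There is an exact sequence
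\[ 1\to\M(\Sigma_3^4)\to G\to \mathfrak S_4\to1 . \]
The kernel is perfect, so $[G,G]$ is the preimage of the alternating group $\mathfrak A_4$. Since $\iota$ maps to $(12)(34)$, we can write
\[ \iota=[A_1,B_1]\cdots[A_h,B_h]\quad\text{in }G . \]
By appending commutators of the form $[A,1]$, we may assume that $h\geq2$ and that the $A_i$ generate $G$.

\step{The manifold} This relation gives an $F$--bundle over $\Sigma_h^1$ with structure group $\mathcal D$, whose boundary is the mapping torus of $\iota$. Close it up with $(F\x D^2)/(\iota,-1)$, and call the result $W$. It fibers over an orbifold of genus $h$ with one cone point of order two. Let $\Gamma$ be the orbifold fundamental group.

For each $v\in D^2$ the set $\{d_1(v),\dots,d_4(v)\}$ is $\mathcal D$--invariant, so it sweeps out a closed surface $S_v\subset W$. These surfaces are mutually disjoint and isotopic. Hence $S=S_0$ has self-intersection zero. It is the four-sheeted orbifold cover of the base defined by the surjection $\Gamma\to\mathfrak S_4$. So it is connected, of genus $4h-2$.

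A torsion-free normal subgroup of finite index in $\Gamma$ determines a regular cover of $W$ that is a surface bundle, and the preimage of $S$ is transverse to its fibers. By Lemma~\ref{lem:thurston}, $W$ is amphisymplectic and $S$ is bisymplectic. Finally
\[ \eu(W)=-4(1-2h)-2=8h-6, \]
and so $\sigma(W)\equiv-\eu(W)\equiv2\pmod4$.

\step{First homology} We have an exact sequence $\pi_1(F)\to\pi_1(W)\to\Gamma\to1$. The monodromy contains all of $\M(\Sigma_3^4)$, so $H_1(F)$ has no nonzero coinvariants. Therefore $H_1(W)=\Gamma/[\Gamma,\Gamma]$. The subgroup $\pi_1(S)\subset\Gamma$ is the full preimage of a point stabilizer $\mathfrak S_3\subset\mathfrak S_4$. Since $\mathfrak S_3\cdot\mathfrak A_4=\mathfrak S_4$, we get $\pi_1(S)\cdot[\Gamma,\Gamma]=\Gamma$. Thus $H_1(S)$ maps onto $H_1(W)$.
\end{proof}

\section{Amphisymplectic manifolds with trivial first homology}

We now remove the first homology of each fibration by a single fiber sum with some $K_k$, which does not change the signature. The resulting pieces can then be combined along tori, where both $\eu$ and $\sigma$ simply add.

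\subsection{The building blocks}\

A \emph{block} is an amphisymplectic manifold with $H_1=0$, together with a bisymplectic torus $T$ of self-intersection zero that has a dual. A block with its orientation reversed is again a block.

\begin{proposition}\label{prop:blocks}
\emph{(a)} A spin relation of type $(g,h)$ and signature $\sigma$ yields a spin block with signature $\sigma$ and Euler characteristic $4(g+1)(h+2g-1)$.

\emph{(b)} There is a block with signature $2$ mod $4$ that contains a surface of odd self-intersection disjoint from $T$.
\end{proposition}

\begin{proof}
(a) Let the relation lie in $G_q$. The vectors with $q=1$ span $H_1(\Sigma_g;\Z_2)$. For otherwise $q$ would vanish on the complement of a hyperplane. It would then be linear on that hyperplane, making the hyperplane isotropic, which is impossible for $g\geq2$. Choose a basis of such vectors and lift it to a basis of $H_1(\Sigma_g)$, represented by simple closed curves $c_1,\dots,c_{2g}$.

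Append the commutators $[t_{c_j},1]$ to the relation. Each one amounts to a fiber sum with the product of a circle and a mapping torus, so the signature is unchanged. We get a spin bundle $E$ over $\Sigma_k$, where $k=h+2g$, with a section $S$ of self-intersection zero. By the Picard--Lefschetz formula, every $c_j$ vanishes in the coinvariants of $H_1(\Sigma_g)$. So $H_1(E)=H_1(S)$.

By Lemma~\ref{lem:thurston}, $E$ is amphisymplectic with $S$ bisymplectic. Use Lemma~\ref{lem:sum} to form a spin sum of $(E,S)$ and $(K_k,B)$. It has $H_1=0$, signature $\sigma$, and Euler characteristic
\[ 4(g-1)(k-1)+4(k-1)+4(k-1)=4(g+1)(k-1). \]
The tori $T$ and $T^*$ miss $B$, so they survive in the sum.

(b) Sum the pair $(W,S)$ of Theorem~\ref{thm:double} with $(K_k,B)$, where $k$ is the genus of $S$. By Lemma~\ref{lem:sum}, the result is a block with signature $\sigma(W)$. The classes of $T$ and $T^*$ span a hyperbolic plane. Its orthogonal complement is unimodular with signature $2$ mod $4$, and hence contains a class of odd square. Represent this class by an embedded surface, and remove its intersections with $T$ in pairs by tubing along $T$.
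\end{proof}

\subsection{Proof of Theorem~A}\

We noted in the introduction that the conditions are necessary. Fix $\varepsilon>0$ and put $s=(9/2+\varepsilon)^{-1}$. Theorem~\ref{thm:big} and Propositions~\ref{prop:16} and~\ref{prop:blocks} provide three blocks, which we fix once and for all:
\begin{itemize}
\item a spin block $Z_*$ with $\sigma(Z_*)>s\,\eu(Z_*)>0$;
\item a spin block $Z_{16}$ with signature $16$;
\item a block $Z_2$ as in Proposition~\ref{prop:blocks}(b).
\end{itemize}
Let $Q$ satisfy the conditions of the theorem. Put $e=\operatorname{rank}Q+2$ and $\sigma=\sigma(Q)$. Since $b^\pm(Q)$ are odd, $\sigma$ is even and $e+\sigma\equiv0\pmod4$. Reversing orientations if necessary, we assume $\sigma\geq0$.

\step{Combining the pieces} Take any finite list of pieces, each of which is a block or a copy of $(K',T')$. In $K_3$, choose one bisymplectic parallel copy of $T$ for each piece, and one additional copy $T_0$. Attach the pieces one at a time along these tori using Lemma~\ref{lem:sum}. In each piece the torus has a dual and carries the first homology, so $H_1$ stays trivial at every step.

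We obtain an amphisymplectic manifold $X$ with $H_1(X)=0$. Its signature is the sum of the signatures of the pieces, and its Euler characteristic is $8$ plus the sum of theirs. If all pieces are spin, we can take $X$ to be spin. If $Z_2$ is among them, then $X$ has an odd intersection form. The torus $T^*\subset K_3$ and the duals in the pieces glue to a dual of $T_0$, so the class of $T_0$ is primitive.

\step{Adjusting the signature} Write $\sigma=u\,\sigma(Z_*)+r$ with $0\leq r<\sigma(Z_*)$, and put $u$ copies of $Z_*$ on the list. By Rokhlin's theorem, $16$ divides $\sigma(Z_*)$.

If $Q$ is even, then $16$ divides $r$, and we add $r/16$ copies of $Z_{16}$. If $Q$ is odd, we use that $r$ is even and $\sigma(Z_2)/2$ is odd to find $j\in\{1,\dots,8\}$ with $j\,\sigma(Z_2)\equiv r\pmod{16}$. We then add $j$ copies of $Z_2$ and $|r-j\,\sigma(Z_2)|/16$ suitably oriented copies of $Z_{16}$.

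In both cases the list gives a manifold with the signature and the parity of $Q$. The number of pieces other than $Z_*$ is bounded independently of $Q$. So the Euler characteristic $e_0$ of this manifold satisfies
\[ e_0\leq u\,\eu(Z_*)+C\leq\sigma/s+C \]
for a constant $C$ that depends only on $\varepsilon$.

\step{Adjusting the rank} The hypothesis on the rank gives $e\geq e_0$, and both numbers are congruent to $-\sigma$ mod $4$. Add $(e-e_0)/4$ copies of $K'$ to the list. The intersection form of the resulting manifold $X$ has the same rank, signature and parity as $Q$. Both forms are indefinite, so they are isomorphic. After enlarging $C$, we also have $b_2^\pm(X)>1$.

\step{Infinite families} For a knot $J\subset S^3$, let $X_J$ be the result of Fintushel--Stern knot surgery on $T_0$. It has $H_1=0$ and the same intersection form as $X$. We use the knot surgery formula \cite{FS}, in the generality provided by \cite{MT,Ta01}: if $H_1(X)=0$, $b_2^+(X)>1$ and $T_0$ is a primitive torus of self-intersection zero, then
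\begin{equation}\label{eq:knot}
\mathrm{SW}_{X_J}=\mathrm{SW}_X\cdot\Delta_J\big(\exp(2[T_0])\big),
\end{equation}
where $\Delta_J$ is the symmetrized Alexander polynomial. Here $\mathrm{SW}_X\neq0$ by \cite{Ta94}.

Let $J$ be the $(2,2n+1)$ torus knot, with $n\geq2$. Then $X_J$ is the fiber sum of $X$ with $S^1\x S^3_0(J)$, a $\Sigma_n$--bundle over the torus, along a section. By Lemmas~\ref{lem:thurston} and~\ref{lem:sum}, it is amphisymplectic. By \eqref{eq:knot}, two basic classes of $X_J$ differ by $\ell\,[T_0]$ for some $\ell\geq4n$. A given manifold has only finitely many basic classes for either orientation, so the nonzero differences of its basic classes have bounded divisibility. Hence the manifolds $X_J$ fall into infinitely many diffeomorphism types. \qed

\subsection{Further results and remarks}\

The same construction gives examples in which the two nonvanishing invariants do not come from symplectic forms.

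\begin{add}
Every form realized in Theorem~A is also the intersection form of a closed $4$--manifold with $H_1=0$ that has nonzero Seiberg--Witten invariants for both orientations and is symplectic for neither.
\end{add}

\begin{proof}
Take $X_J$ for a twist knot with $\Delta_J=2t-3+2t^{-1}$. A knot and its mirror image have the same Alexander polynomial, so \eqref{eq:knot} applies to both orientations. In each case the invariant is nonzero, and it is even at every vertex of the convex hull of the basic classes. On a symplectic manifold with $b_2^+>1$, the canonical class is such a vertex and has invariant $\pm1$ \cite{Ta94,Ta95}.
\end{proof}

\begin{remark}\label{rk:range}
The constant $9/2$ is not claimed to be optimal. Our proof allows it to be replaced by $\eu(E_0)/\sigma(E_0)$ for any bundle $E_0$ as in Theorem~\ref{thm:big}. It cannot be replaced by a number below $3/2$, by an argument of Kotschick \cite{Ko98}. An amphisymplectic manifold with $b_2^\pm>1$ is minimal for both orientations, since an exceptional sphere for one orientation would force the Seiberg--Witten invariants of the other to vanish. Taubes' inequality $c_1^2\geq0$ \cite{Ta96} then gives $2\eu\geq3|\sigma|$. The conjectural symplectic Bogomolov--Miyaoka--Yau inequality would improve this to $\eu\geq3|\sigma|$.
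\end{remark}

\begin{remark}
We do not expect any of our examples to be simply connected. Baykur has shown that the homology $S^2\x S^2$'s of \cite{FPS}, obtained by the surgeries of Proposition~\ref{prop:K} with $k=2$, are aspherical \cite{Bay}. In exotic constructions such as \cite{BH}, the fundamental group is killed with the help of Lefschetz thimbles, and a Lefschetz singularity is compatible with only one orientation. What Theorem~A shows is that, within the sector, a proof of Kotschick's conjecture has to use the fundamental group beyond its abelianization.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ADK} D. Auroux, S. K. Donaldson and L. Katzarkov, \emph{Luttinger surgery along Lagrangian tori and non-isotopy for singular symplectic plane curves}, Math. Ann. 326 (2003).

\bibitem{BG} G. Bande and P. Ghiggini, \emph{Holomorphic spheres and four-dimensional symplectic pairs}, arXiv:1802.00790.

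\bibitem{BK} G. Bande and D. Kotschick, \emph{The geometry of symplectic pairs}, Trans. Amer. Math. Soc. 358 (2006).

\bibitem{Ba} C. Bavard, \emph{Longueur stable des commutateurs}, Enseign. Math. 37 (1991).

\bibitem{Bay} R. \.I. Baykur, \emph{Exotic $S^2\x S^2$ candidates that are just fake}, arXiv:2610.04634.

\bibitem{BH} R. \.I. Baykur and N. Hamada, \emph{Exotic $4$--manifolds with signature zero}, arXiv:2305.10908.

\bibitem{BKo} R. \.I. Baykur and M. Korkmaz, \emph{Geography of surface bundles over surfaces}, preprint, 2023.

\bibitem{BKM} R. \.I. Baykur, M. Korkmaz and N. Monden, \emph{Sections of surface bundles and Lefschetz fibrations}, Trans. Amer. Math. Soc. 365 (2013).

\bibitem{CR} F. Catanese and S. Rollenske, \emph{Double Kodaira fibrations}, J. Reine Angew. Math. 628 (2009).

\bibitem{Dr} T. Draghici, \emph{Seiberg--Witten invariants when reversing the orientation}, Turkish J. Math. 21 (1997).

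\bibitem{EKKOS} H. Endo, M. Korkmaz, D. Kotschick, B. Ozbagci and A. Stipsicz, \emph{Commutators, Lefschetz fibrations and the signatures of surface bundles}, Topology 41 (2002).

\bibitem{FPS} R. Fintushel, B. D. Park and R. J. Stern, \emph{Reverse engineering small $4$--manifolds}, Algebr. Geom. Topol. 7 (2007).

\bibitem{FS} R. Fintushel and R. J. Stern, \emph{Knots, links, and $4$--manifolds}, Invent. Math. 134 (1998).

\bibitem{Go} R. E. Gompf, \emph{A new construction of symplectic manifolds}, Ann. of Math. 142 (1995).

\bibitem{Jo} D. Johnson, \emph{The structure of the Torelli group III: the abelianization of $\mathcal I$}, Topology 24 (1985).

\bibitem{KNY} T. Kato, N. Nakamura and K. Yasui, \emph{The simple type conjecture for mod $2$ Seiberg--Witten invariants}, arXiv:2009.06791.

\bibitem{Kor} M. Korkmaz, \emph{Low-dimensional homology groups of mapping class groups: a survey}, Turkish J. Math. 26 (2002).

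\bibitem{Ko97} D. Kotschick, \emph{Orientations and geometrisations of compact complex surfaces}, Bull. London Math. Soc. 29 (1997).

\bibitem{Ko98} D. Kotschick, \emph{Signatures, monopoles and mapping class groups}, Math. Res. Lett. 5 (1998).

\bibitem{Lo} S. Lockman, \emph{A non-trivial index difference on surfaces of genus at least $3$}, arXiv:2606.12283.

\bibitem{Lu} K. M. Luttinger, \emph{Lagrangian tori in $\R^4$}, J. Differential Geom. 42 (1995).

\bibitem{MT} G. Meng and C. H. Taubes, \emph{$\underline{SW}=$ Milnor torsion}, Math. Res. Lett. 3 (1996).

\bibitem{Me} W. Meyer, \emph{Die Signatur von Fl\"achenb\"undeln}, Math. Ann. 201 (1973).

\bibitem{RW} O. Randal-Williams, \emph{The Picard group of the moduli space of $r$--Spin Riemann surfaces}, Adv. Math. 231 (2012).

\bibitem{Ta94} C. H. Taubes, \emph{The Seiberg--Witten invariants and symplectic forms}, Math. Res. Lett. 1 (1994).

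\bibitem{Ta95} C. H. Taubes, \emph{More constraints on symplectic forms from Seiberg--Witten invariants}, Math. Res. Lett. 2 (1995).

\bibitem{Ta96} C. H. Taubes, \emph{$SW\Rightarrow Gr$: from the Seiberg--Witten equations to pseudo-holomorphic curves}, J. Amer. Math. Soc. 9 (1996).

\bibitem{Ta01} C. H. Taubes, \emph{The Seiberg--Witten invariants and $4$--manifolds with essential tori}, Geom. Topol. 5 (2001).

\bibitem{Th} W. P. Thurston, \emph{Some simple examples of symplectic manifolds}, Proc. Amer. Math. Soc. 55 (1976).

\bibitem{Ya} K. Yasui, \emph{Geometrically simply connected $4$--manifolds and stable cohomotopy Seiberg--Witten invariants}, Geom. Topol. 23 (2019).

\end{thebibliography}

\end{document}
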